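\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{A short proof that the Burau representation\\ of $B_3$ is faithful modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that the Burau representation of the 3-strand braid group is faithful modulo every prime $p$. After rescaling, the substitution $t=0$ turns the reduced Burau matrix of every braid outside one cyclic subgroup into a matrix of rank one. The same computation leads to a short proof of D.~Lee's answer to Salter's question over $\F_p$.
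\end{abstract}

\section{Introduction}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of the braid group $B_n$. The \emph{Burau representation} $\beta_n:B_n\to\GL(n,\Z[t,t^{-1}])$ is defined by
\[
\sigma_i\mapsto I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1},
\]
and reducing coefficients modulo a prime $p$ gives $\beta_{n,p}:B_n\to\GL(n,\F_p[t,t^{-1}])$.

Magnus--Peluso \cite{MP} showed that $\beta_3$ is faithful. For $n\ge5$ there is a nontrivial kernel, by work of Moody \cite{Moody}, Long--Paton \cite{LP} and Bigelow \cite{Bigelow}, and a recent preprint of Bharathram--Birman--Brendle \cite{BBB} announces that $\beta_4$ is faithful. On the other hand, $\beta_{4,p}$ is unfaithful for $p=2,3$ by Cooper--Long \cite{CL1,CL2}, and for $p=5$ by Gibson--Williamson--Yacobi \cite{GWY}.

For three strands, the main theorem of D.~Lee \cite[Theorem 1.1]{Lee} provides an algorithm deciding, for a given $p$, whether $\beta_{3,p}$ is faithful. It rests on a structure theorem for a quaternionic group, together with Rademacher's presentation of $\Gamma_0(p)$, Bass--Serre theory and Stallings foldings. Faithfulness is verified there for $p\le13$ and conjectured in general. The general statement in fact goes back to S.~J.~Lee and W.~T.~Song \cite{LS}, and Bharathram \cite{Bh} later proved it topologically. Our contribution is a simpler proof.

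\begin{theorem}\label{thm:faithful}
The representation $\beta_{3,p}$ is faithful for every prime $p$. In particular, its faithfulness problem is decided, uniformly in $p$, by the algorithm that always answers ``true''.
\end{theorem}

The group $B_3$ has generators $x,y$ with $x^2=y^3$. Up to scalars, the reduced Burau representation sends $y$ to a constant matrix $Y$, and $x$ to a matrix whose value $E$ at $t=0$ has rank one. The proof comes down to the identity
\[
EY^{\pm1}E=\pm E,
\]
which collapses a reduced word of any length to a matrix of rank one. Only signs appear, so the prime plays no role.

The closest earlier argument is that of Lee--Song. In outline, it separates periodic, reducible and pseudo-Anosov braids, takes conjugacy representatives of each kind, and treats the last kind by means of an invariant set of vectors defined by a degree inequality. The identity above replaces both the classification and the degree estimates, and the only fact about braids that we use is the braid relation. Our ingredients have precedents. The generators $x,y$ come from the classical proof over $\Z$, which sets $t=-1$ and appeals to $\mathrm{PSL}(2,\Z)\cong C_2*C_3$ (see \cite{KT}); modulo $p$ that substitution has finite image. Extreme terms of Burau matrices are used in \cite{LS,Bh} and by Calvez--Ito \cite{CI}, and the phenomenon of unit extreme coefficients is familiar from $q$-deformed rationals (see \cite{MOV}). Gobet \cite{Gobet} constructs faithful Burau-like representations from presentations of the form $x^m=y^n$.

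Our second subject is the image of $\beta_{3,p}$. Squier \cite{Squier} found that Burau matrices are unitary, and Salter \cite{Salter} asked whether unitarity and a few other evident constraints describe the image of $\beta_n$ up to the center. For $n=3$, D.~Lee answered this over $\Z$ in \cite{LeeSalter} and over $\F_p$ in \cite[Theorem 1.2]{Lee}, the latter again through his structure theorem. Let $\Gamma_{3,p}$ be the group cut out by Salter's constraints modulo $p$ (Definition \ref{def:target}), and let $\overline{\Gamma_{3,p}}$ be its quotient by its center. We recover Lee's answer in full.

\begin{theorem}\label{thm:image}
We have $\beta_{3,2}(B_3)=\Gamma_{3,2}$, so $B_3$ surjects onto $\overline{\Gamma_{3,2}}$. For every odd prime $p$, the image of $B_3$ in $\overline{\Gamma_{3,p}}$ has infinite index.
\end{theorem}

The reason for the dichotomy is that the rank one matrices coming from braids have only three possible row spaces, while $\F_p^2$ contains $p+1$ lines. We neither use nor reprove the structure theorem of \cite{Lee}.

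Section 2 sets up the generators and their matrices. Theorem \ref{thm:faithful} is proved in Section 3, and Theorem \ref{thm:image} in Section 4.

\section{Preliminary Results}

Fix a prime $p$, and write $\Lambda=\F_p[t,t^{-1}]$ and $\beta=\beta_{3,p}$. Put
\[
x:=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad y:=\sigma_2\sigma_1 .
\]
These braids generate $B_3$, as $\sigma_1=xy^{-1}$ and $\sigma_2=y\sigma_1^{-1}$. They satisfy $x^2=y^3$, so $y^3$ is central. We need only the easy half of the usual normal form.

\begin{lemma}\label{lem:word}
Every braid $g\notin\langle y\rangle$ can be written as
\begin{equation}\label{eq:word}
g=y^a\,x\,(y^{\epsilon_1}x)\cdots(y^{\epsilon_n}x)\,y^b,\qquad a,b\in\Z,\quad n\ge0,\quad \epsilon_i=\pm1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $x^{-1}=xy^{-3}$, the braid $g$ is a word in $x,y,y^{-1}$. Choose such a word with the fewest letters $x$; there is at least one. By moving powers of $y^3$ to the front, we make the exponent of $y$ between consecutive letters $x$ equal to $-1$, $0$ or $1$. The exponent $0$ would contradict minimality, because $x^2=y^3$.
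\end{proof}

Next we recall the reduced Burau representation. Put
\[
\one:=\begin{pmatrix}1\\1\\1\end{pmatrix},\qquad P:=\begin{pmatrix}1&-1&0\\0&1&-1\end{pmatrix}.
\]
The rows of $P$ form a basis of the module of row vectors $u$ with $u\one=0$. Hence the equation $PA=r(A)P$ defines a homomorphism $r$ from $\{A\in\GL(3,\Lambda):A\one=\one\}$ to $\GL(2,\Lambda)$. The \emph{reduced Burau representation} $\psi:=r\circ\beta$ is given by
\[
\psi(\sigma_1)=\begin{pmatrix}-t&0\\1&1\end{pmatrix},\qquad
\psi(\sigma_2)=\begin{pmatrix}1&t\\0&-t\end{pmatrix}.
\]
Multiplying out, we obtain
\begin{equation}\label{eq:XY}
\psi(x)=-tX,\quad \psi(y)=tY,\qquad\text{where}\quad
X:=\begin{pmatrix}0&t\\1&0\end{pmatrix},\quad
Y:=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.
\end{equation}

\section{Proof of Theorem \ref{thm:faithful}}

For a nonzero matrix $M$ over $\Lambda$, the \emph{initial matrix} $\init(M)$ is the coefficient of the lowest power of $t$ occurring in $M$. It is a matrix over $\F_p$. Put
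\[
E:=X|_{t=0}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:rank}
For a braid $g$ of the form \eqref{eq:word}, we have $\init(\psi(g))=\pm Y^aEY^b$.
\end{lemma}

\begin{proof}
By \eqref{eq:XY}, we have $\psi(g)=\pm t^mW$ for some $m\in\Z$, where
\[
W=Y^aX(Y^{\epsilon_1}X)\cdots(Y^{\epsilon_n}X)Y^b
\]
has polynomial entries. Every $2\times2$ matrix $M$ satisfies $EME=M_{12}E$, and the $(1,2)$-entries of $Y$ and $Y^{-1}=\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$ are $1$ and $-1$. Thus $EY^{\pm1}E=\pm E$, and
\[
W|_{t=0}=Y^aE(Y^{\epsilon_1}E)\cdots(Y^{\epsilon_n}E)Y^b=\pm Y^aEY^b\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
If $g\notin\langle y\rangle$, then $\init(\psi(g))$ has rank one by Lemmas \ref{lem:word} and \ref{lem:rank}, so $\psi(g)\neq I$. If $g=y^k$ with $k\ne0$, then $\psi(g)=t^kY^k\ne I$, since $Y$ is constant. Therefore $\psi=r\circ\beta$ is injective, and so is $\beta$.
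\end{proof}

\section{Proof of Theorem \ref{thm:image}}

A bar over a vector or a matrix denotes the substitution $t\mapsto t^{-1}$ in each entry. Put
\[
v:=(t,t^2,t^3),\qquad
J:=\begin{pmatrix}1&-t^{-1}&-t^{-1}\\-t&1&-t^{-1}\\-t&-t&1\end{pmatrix},
\]
and let $S_3\subset\GL(3,\F_p)$ be the group of permutation matrices.

\begin{definition}[{\cite[Definition 6.1]{Lee}, after \cite{Salter}}]\label{def:target}
The \emph{target group} is
\[
\Gamma_{3,p}:=\left\{A\in\GL(3,\Lambda)\;:\;vA=v,\ A\one=\one,\ \overline{A}JA^T=J,\ A|_{t=1}\in S_3\right\}.
\]
\end{definition}

The third condition says that $A$, acting on row vectors, preserves the Hermitian form $h(u,u'):=\overline{u}J(u')^T$. All four conditions hold for $\beta(\sigma_1)$ and $\beta(\sigma_2)$, so $\beta(B_3)\subset\Gamma_{3,p}$.

The matrix $Y$ has order 3, and the row vectors $(1,0)Y^j$ for $j=0,1,2$ are
\begin{equation}\label{eq:lines}
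(1,0),\qquad(0,1),\qquad(-1,-1).
\end{equation}
By Lemma \ref{lem:rank}, one of them spans the row space of $\init(\psi(g))$ whenever $g\notin\langle y\rangle$. For odd $p$, a unitary reflection produces a fourth line.

\begin{lemma}\label{lem:reflection}
There is a matrix $R\in\Gamma_{3,p}$ such that $\init(r(R^k))=\left(\begin{smallmatrix}0&0\\-1&1\end{smallmatrix}\right)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Define a row, a column and a polynomial by
\begin{gather*}
w:=(1,\,t-1)P=(1,\ t-2,\ 1-t),\qquad c:=(-t^2,\ t^2,\ 1-t)^T,\\
f:=wc=1-2t-2t^2+t^3 .
\end{gather*}
They satisfy
\begin{equation}\label{eq:wc}
w\one=0,\qquad vc=0,\qquad \overline{w}J=-t^{-2}(1+t)\,c^T .
\end{equation}
By the last equality, $h(w,u)=0$ if and only if $uc=0$. Since $f\ne0$, right multiplication by $\Pi:=f^{-1}cw$ is the $h$-orthogonal projection of $\F_p(t)^3$ onto the line spanned by $w$.

As $f(0)=1$, the element $t$ is a unit of the finite ring $\F_p[t]/((t-1)f)$. Hence $(t-1)f$ divides $t^N-1$ for some $N\ge1$. Put
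\[
R:=I+(t^{-N}-1)\Pi,\qquad\text{so that}\quad R^k=I+(t^{-kN}-1)\Pi\quad(k\in\Z).
\]
The choice of $N$ gives $R\in\GL(3,\Lambda)$ and $R|_{t=1}=I$, and \eqref{eq:wc} gives $R\one=\one$ and $vR=v$. Moreover $R$ preserves $h$, because it multiplies $w$ by $t^{-N}$ and fixes $w^\perp$ pointwise. Thus $R\in\Gamma_{3,p}$. Finally, from $P\Pi=f^{-1}(Pc)(1,\,t-1)P$ we get
\[
t^{kN}r(R^k)=t^{kN}I+\frac{1-t^{kN}}{f}\begin{pmatrix}-2t^2\\t^2+t-1\end{pmatrix}(1,\ t-1).
\]
For $k\ge1$ this is a polynomial matrix, and its value at $t=0$ is the one claimed.
\end{proof}

For $p=2$, the list \eqref{eq:lines} contains every nonzero vector, and this permits a descent. The next proof is a matrix version of the standard argument on the Bruhat--Tits tree; Cooper--Long \cite{CL1,CL2} combined a building with Squier's form in this spirit for $B_4$. We have
\[
PJP^T=(1+t^{-1})H,\qquad\text{where}\quad H:=\begin{pmatrix}1+t&-1\\-t&1+t\end{pmatrix},
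\]
so $r$ maps $\Gamma_{3,p}$ into the group
\[
U_p:=\left\{M\in\GL(2,\Lambda)\;:\;\overline{M}HM^T=H\right\}.
\]
This group contains $\pm tI$, and hence also $X$ and $Y$ by \eqref{eq:XY}.

\begin{lemma}\label{lem:two}
The group $U_2$ is generated by $X$ and $Y$.
\end{lemma}

\begin{proof}
Let $M_0\in U_2$. Since $X^2=tI$, the coset $\langle X,Y\rangle M_0$ contains matrices with polynomial entries. The determinant of such a matrix is a unit of $\Lambda$, so it equals $t^n$ for some $n\ge0$. Choose one, say $M$, with $n$ minimal.

Suppose $n>0$. Then $M|_{t=0}$ is singular, so it is annihilated on the left by a nonzero row vector over $\F_2$, which is $(1,0)Y^j$ for some $j$. The first row of $Y^jM$ is then divisible by $t$. Left multiplication by $X^{-1}$ divides the first row by $t$ and exchanges the two rows. Hence $X^{-1}Y^jM$ is a polynomial matrix of determinant $t^{n-1}$, a contradiction.

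So $\det M=1$. As $\det H=1+t+t^2$, the matrix $\overline{M}=H(M^T)^{-1}H^{-1}$ has no pole at $t=0$. Its entries are polynomials in $t^{-1}$, so $M$ is constant. Now $\GL(2,\F_2)$ has order 6. Its subgroup $U_2\cap\GL(2,\F_2)$ contains $Y$ and omits $S:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, because $SHS^T=H^T\ne H$. This subgroup is therefore $\langle Y\rangle$. We conclude that $M\in\langle Y\rangle$ and $M_0\in\langle X,Y\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Let $p=2$ and $A\in\Gamma_{3,2}$. By Lemma \ref{lem:two} and \eqref{eq:XY}, we have $r(A)=t^m\psi(g)$ for some integer $m$ and some braid $g$. Since $\psi(y^3)=t^3I$, after multiplying $A$ by an element of $\beta(B_3)$ we may assume that
\[
PA=t^mP,\qquad m\in\{0,1,2\}.
\]
Evaluate at a primitive cube root of unity $\omega\in\F_4$. The nonzero vector $v(\omega)$ has coordinate sum zero, so it is a combination of the rows of $P$. Hence $v(\omega)=v(\omega)A(\omega)=\omega^mv(\omega)$, which forces $m=0$. Then $A$ fixes $v$ and the rows of $P$. These form a basis of $\F_2(t)^3$, as $v\one\neq0$, so $A=I$. This proves $\Gamma_{3,2}=\beta(B_3)$.

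Now let $p$ be odd, and let $Z$ be the center of $\Gamma_{3,p}$. For $C\in Z$, the matrix $r(C)$ commutes with $X$ and $Y$. Since $Y$ is a nonscalar $2\times2$ matrix, we have $r(C)=\lambda I+\mu Y$ with $\lambda,\mu\in\F_p(t)$, and $\mu=0$ because $XY\ne YX$. Thus, for every $A\in Z\beta(B_3)$, there is a braid $g$ such that $r(A)$ is $\psi(g)$ times a unit of $\Lambda$. Consequently $\init(r(A))$ is invertible if $g\in\langle y\rangle$, and otherwise its row space is spanned by a vector in \eqref{eq:lines}.

As $p$ is odd, $(-1,1)$ is not proportional to any vector in \eqref{eq:lines}. By Lemma \ref{lem:reflection}, no positive power of $R$ lies in $Z\beta(B_3)$. The powers of $R$ therefore lie in distinct cosets of this subgroup, and the index of the image of $B_3$ in $\overline{\Gamma_{3,p}}$ is $[\Gamma_{3,p}:Z\beta(B_3)]=\infty$.
\end{proof}

\end{document}
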